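\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title{Strictly ergodic models of nonseparable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strictly ergodic model of an automorphism of a probability algebra is a minimal, uniquely ergodic homeomorphism of a compact Hausdorff space that induces it. By the Jewett--Krieger Theorem, every ergodic automorphism of a separable algebra has such a model. We determine, in ZFC, which ergodic automorphisms of arbitrary probability algebras have one. The only obstruction is a family of $\aleph_2$ relatively independent extensions of a separable factor, none of which is relatively disjoint from a fixed separable extension. It follows that the Jewett--Krieger Theorem holds in Maharam type~$\aleph_1$ and fails in Maharam type~$\aleph_2$, already for a Bernoulli shift. We also prove that the systems with a strictly ergodic model are exactly the factors of a single system.
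\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By a \emph{system} we mean a probability algebra $X$ together with a measure-preserving automorphism. We write $\tau(X)$ for the Maharam type of $X$, and we call $X$ \emph{separable} if $\tau(X)\le\aleph_0$. A \emph{model} of $X$ is a homeomorphism of a compact Hausdorff space, together with an invariant Radon probability measure, whose measure algebra is isomorphic to $X$ as a system. The model is \emph{uniquely ergodic} if it has no other invariant Radon probability measure, and \emph{strictly ergodic} if it is also minimal.

Jewett \cite{Jewett}, in the weakly mixing case, and Krieger \cite{Krieger}, in general, proved that every separable ergodic system has a strictly ergodic model; see also Hansel and Raoult \cite{HR}. Weiss \cite{Weiss} obtained a relative version, of which detailed proofs appear in \cite{GW,BCL}. He deduced that diagrams of factor maps shaped like inverted trees have strictly ergodic models, and he observed that a system together with two of its factors need not have one.

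Several basic theorems of ergodic theory are now known without separability assumptions, among them the Mackey--Zimmer Theorem \cite{JTMZ} and the Furstenberg--Zimmer Theorem \cite{Jamneshan}. Moreover, every system has a model, namely its Stone space \cite{EFHN,JTFound}. We consider the corresponding problem for the Jewett--Krieger Theorem: \emph{which ergodic systems have a strictly ergodic model?} One restriction is immediate. A minimal space has a countable dense subset, so it carries at most $\fc=2^{\aleph_0}$ continuous functions, and hence $\tau(X)\le\fc$. This bound is attained by the rotation of the Bohr compactification of $\ZZ$. We have not found the problem stated in print, and we know of no earlier general result for $\aleph_1\le\tau(X)\le\fc$.

Our solution (Theorem~\ref{T:Main}) is in terms of relative disjointness in the sense of Furstenberg \cite{Furstenberg}. A \emph{fan} in $X$ (Definition~\ref{D:Fan}) is a family of separable factors of $X$, independent over a common factor $C$, none of which is disjoint over $C$ from a fixed separable extension of~$C$.
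\begin{quote}\em
An ergodic system has a strictly ergodic model if and only if it contains no fan of size $\aleph_2$.
\end{quote}
An equivalent condition is that the system be \emph{constructible}, that is, built by a transfinite sequence of separable extensions, each of which can be joined to its predecessors in only one way (Definition~\ref{D:Constructible}).

In particular, every ergodic system of Maharam type at most $\aleph_1$ has a strictly ergodic model (Corollary~\ref{C:Aleph1}). The Bernoulli shift with base $\{0,1\}^{\omega_2}$ has none, however large the continuum is (Theorem~\ref{T:Powers}). So the Jewett--Krieger Theorem extends to all systems allowed by the trivial bound if and only if the Continuum Hypothesis holds (Corollary~\ref{C:CH}). No new obstruction appears above $\aleph_2$: a system has a strictly ergodic model if and only if all its factors of Maharam type at most $\aleph_2$ have one. The existence of a model also passes to factors (Corollary~\ref{C:Factors}). This is not clear from the definition, since a factor need not be generated by functions that are continuous on a given model. Finally, there is a strictly ergodic system of which every uniquely ergodic system is a measure-theoretic factor (Theorem~\ref{T:Universal}).

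The proofs borrow from two sources. Lemma~\ref{L:Topological} is a relative form of the observation of Weiss mentioned above. Section~\ref{S:Fans} and Theorem~\ref{T:Universal} follow the pattern of Shelah's theory of constructible sets and prime models in stable theories \cite[Chapter~IV]{Shelah}, with fans in the role of large indiscernible sets. The analogy rests on the stability of probability algebras with an automorphism, for which see Berenstein and Henson \cite{BH}. We use no result of model theory. Apart from standard facts, the only results that we quote are the theorems of Jewett--Krieger and Weiss, stated as Theorem~\ref{T:JKW}.

\section{Basic concepts}\label{S:Basic}

A \emph{probability algebra} is a Boolean $\sigma$-algebra with a strictly positive, countably additive probability measure. It is complete for the metric $\mu(a\mathbin{\triangle}b)$. We refer to \cite{Fremlin} for these algebras and their function spaces, and we identify an element with its indicator function. The measure and the automorphism of any system are denoted by $\mu$ and $T$. A system is \emph{ergodic} if $T$ fixes only $0$ and $1$. Systems are not assumed to be ergodic unless we say so.

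A subset of a system is \emph{invariant} if $T$ maps it onto itself. A \emph{factor} is a closed invariant subalgebra. We write $A\vee B$ and $\bigvee_iA_i$ for the factor generated by a family of factors. An \emph{embedding} is a measure-preserving Boolean homomorphism that commutes with $T$. An \emph{extension} of $C$ is a system together with an embedding of $C$, which we treat as an inclusion. The \emph{Maharam type} $\tau(X)$ is the least cardinality of a subset that generates a dense subalgebra of $X$.

An increasing chain $(Y_\alpha)$ of factors is \emph{continuous} if $Y_\delta=\bigvee_{\alpha<\delta}Y_\alpha$ for every limit ordinal $\delta$. If $\delta$ has uncountable cofinality, then every separable factor of $Y_\delta$ is contained in some $Y_\alpha$ with $\alpha<\delta$. A directed join of ergodic factors is ergodic.

Let $\nu$ be an invariant, finitely additive probability measure on a Boolean algebra $\fB$ with an automorphism. Dividing by the null ideal and taking the metric completion, we obtain a system, the \emph{completion} of $(\fB,\nu)$.

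For factors $A$, $B$, and $C$ of a system, we write $A\ind_CB$, and we say that $A$ and $B$ are \emph{independent over $C$}, if
\[
\E(a\mid B\vee C)=\E(a\mid C)\quad\text{for all }a\in A.
\]
This is the usual conditional independence. It is symmetric in $A$ and $B$. It is preserved if $A$ is replaced by $A\vee C$ or by a factor of $A$, and it is preserved by directed joins in $A$.

\begin{lemma}\label{L:Ind}
Let $A$, $B$, $C$, and $D$ be factors of a system.
\begin{enumerate}
\item If $C\subseteq D$, then $A\ind_C(B\vee D)$ if and only if $A\ind_CD$ and $A\ind_DB$.
\item If $\kappa$ is infinite and $\tau(A)\le\kappa$, then $B$ has a factor $B_0$ with $\tau(B_0)\le\kappa$ such that $A\ind_{B'}B$ for every factor $B'$ with $B_0\subseteq B'\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the tower property of conditional expectation. For (2), let $B_0$ be the least factor that makes $\E(a\mid B)$ measurable for every $a$ in a dense subset of $A$ of cardinality at most $\kappa$.
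\end{proof}

A family $(A_i)_{i\in I}$ of factors containing $C$ is \emph{independent over $C$} if
\begin{equation}\label{E:Product}
\mu(a_1\wedge\dots\wedge a_n)=\int\E(a_1\mid C)\cdots\E(a_n\mid C)\,d\mu
\end{equation}
whenever $a_1,\dots,a_n$ are taken from members with distinct indices. In that case $A_i\ind_C\bigvee_{j\ne i}A_j$ for each $i$. Conversely, if $I$ is well-ordered and $A_i\ind_C\bigvee_{j<i}A_j$ for each $i$, then the family is independent over $C$.

For any family $(A_i)_{i\in I}$ of extensions of $C$, formula \eqref{E:Product} defines an invariant, finitely additive measure on the free product of the Boolean algebras $A_i$. The completion is the \emph{relative product} of the family over $C$. It is generated by copies of the $A_i$ that agree on $C$ and are independent over $C$, and these properties determine it up to isomorphism. For two extensions we denote it by $A\otimes_CB$. We shall often use the canonical isomorphisms
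\begin{align*}
A\vee B&\cong A\otimes_CB&&\text{if $C\subseteq A\cap B$ and $A\ind_CB$},\\
(A\otimes_CD)\otimes_DY&\cong A\otimes_CY&&\text{if $C\subseteq D\subseteq Y$}.
\end{align*}

\begin{lemma}\label{L:Weight}
Let $(A_i)_{i\in I}$ be independent over $C$, let $\kappa$ be infinite, and let $Y$ be a factor of the same system with $\tau(Y)\le\kappa$. Then $A_i\ind_CY$ for all but at most $\kappa$ indices $i$.
\end{lemma}

\begin{proof}
Put $A_S=C\vee\bigvee_{i\in S}A_i$ for $S\subseteq I$. Each element of $A_I$ lies in $A_S$ for some countable $S$. So Lemma~\ref{L:Ind}(2) gives $S\subseteq I$, of cardinality at most $\kappa$, with $Y\ind_{A_S}A_I$. For $i\notin S$ we have $A_i\ind_CA_S$ and $A_i\ind_{A_S}Y$. Hence $A_i\ind_CY$ by Lemma~\ref{L:Ind}(1).
\end{proof}

\begin{lemma}\label{L:Fodor}
Let $(Y_\alpha)_{\alpha<\omega_2}$ be a continuous chain of factors of Maharam type at most~$\aleph_1$, and let $D_\alpha$ be a separable factor of $Y_\alpha$ for each $\alpha$. Then there are a separable factor $D$ and a set $S\subseteq\omega_2$ of cardinality $\aleph_2$ such that $D_\alpha\subseteq D\subseteq Y_\alpha$ for all $\alpha\in S$.
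\end{lemma}

\begin{proof}
If $\alpha$ has cofinality $\omega_1$, then $D_\alpha\subseteq Y_\beta$ for some $\beta<\alpha$. By Fodor's Lemma, the same $\beta$ works for $\aleph_2$ values of $\alpha$. Write $Y_\beta$ as the union of an increasing $\omega_1$-chain of separable factors. Each of these $D_\alpha$ is contained in a member of the chain, so one member contains $D_\alpha$ for $\aleph_2$ values of $\alpha$.
\end{proof}

\section{Relative disjointness}\label{S:Disjoint}

\begin{definition}
Let $A$ and $B$ be extensions of $C$. A \emph{joining} of $A$ and $B$ \emph{over $C$} is a system generated by copies of $A$ and $B$ that agree on $C$. We say that $A$ and $B$ are \emph{disjoint over $C$}, and we write $A\perp_CB$, if $A\ind_CB$ holds in every such joining.
\end{definition}

Thus $A\perp_CB$ means that $A\otimes_CB$ is the only joining over $C$. If $A$ and $B$ are factors of one system and $C\subseteq A\cap B$, then $A\perp_CB$ implies $A\ind_CB$ in that system.

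\begin{lemma}\label{L:Disj}
Let $A$ and $B$ be extensions of $C$.
\begin{enumerate}
\item If $B$ is the directed join of factors $B_i$ containing $C$, and $A\perp_CB_i$ for all $i$, then $A\perp_CB$.
\item Let $D$ be a factor of $B$ containing $C$. Then $A\perp_CB$ if and only if $A\perp_CD$ and $A\otimes_CD\perp_DB$.
\item Let $D$ be any extension of $C$. If $A\otimes_CD\perp_DB\otimes_CD$, then $A\perp_CB$.
\item Suppose that $A$ and $B$ are separable, and let $Y$ be an extension of $C$ such that $A\otimes_CY\not\perp_YB\otimes_CY$. Then there is a separable factor $D_0$ of $Y$, containing $C$, such that $A\otimes_CD\not\perp_DB\otimes_CD$ whenever $D_0\subseteq D\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a joining of $A$ and $B$ over $C$ we have $A\ind_CB_i$ for all $i$, hence $A\ind_CB$.

(2) Assume that $A\perp_CB$. If $J$ is a joining of $A$ and $D$ over $C$, then $J\otimes_DB$ is a joining of $A$ and $B$ over $C$. So $A\ind_CB$ holds there, and $A\ind_CD$ holds in $J$. Likewise, a joining of $A\otimes_CD$ and $B$ over $D$ is a joining of $A$ and $B$ over $C$. It therefore satisfies $A\ind_CB$, and hence $A\ind_DB$.

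Conversely, assume the two conditions, and consider a joining of $A$ and $B$ over~$C$. The first condition gives $A\ind_CD$, so $A\vee D\cong A\otimes_CD$. The second then gives $A\ind_DB$. Hence $A\ind_CB$.

(3) Let $J$ be a joining of $A$ and $B$ over $C$. In $J\otimes_CD$, the factors $A\vee D$ and $B\vee D$ are copies of $A\otimes_CD$ and $B\otimes_CD$ that agree on $D$. So $A\ind_DB$. As $A\ind_CD$, Lemma~\ref{L:Ind}(1) gives $A\ind_CB$.

(4) Take a joining of $A\otimes_CY$ and $B\otimes_CY$ over $Y$ in which $A\ind_YB$ fails. By Lemma~\ref{L:Ind}(2), there is a separable $D_0$, with $C\subseteq D_0\subseteq Y$, such that $(A\vee B)\ind_DY$ whenever $D_0\subseteq D\subseteq Y$. Fix such a $D$. Then $A\ind_{B\vee D}Y$ by Lemma~\ref{L:Ind}(1). If we also had $A\ind_DB$, the same lemma would give $A\ind_D(B\vee Y)$, and so $A\ind_YB$. Hence $A\ind_DB$ fails. Since $A\vee D\cong A\otimes_CD$ and $B\vee D\cong B\otimes_CD$, the conclusion follows.
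\end{proof}

We record a special case of Lemma~\ref{L:Disj}(2). For factors $C\subseteq D\subseteq Y$ and $Z$ of one system,
\begin{equation}\label{E:Base}
Z\vee C\perp_CY\quad\Longrightarrow\quad Z\vee D\perp_DY.
\end{equation}
Indeed, the hypothesis implies $Z\ind_CD$, so that $Z\vee D\cong(Z\vee C)\otimes_CD$.

\begin{lemma}\label{L:Count}
Let $P$ be a separable extension of $D$, and let $(B_\alpha)_{\alpha<\omega_1}$ be extensions of $D$. Suppose that each $B_\alpha$ is disjoint over $D$ from the relative product of $(B_\beta)_{\beta<\alpha}$ over $D$. Then $P\perp_DB_\alpha$ for all but countably many $\alpha$.
\end{lemma}

\begin{proof}
For each $\alpha$ choose a joining $J_\alpha$ of $P$ and $B_\alpha$ over $D$, in which $P\ind_DB_\alpha$ fails if that is possible. Form the relative product of the $J_\alpha$ over $P$. We check by induction that the copies of the $B_\alpha$ in this system are independent over $D$. If $(B_\beta)_{\beta<\alpha}$ is independent over $D$, then its join is the relative product of that family, so $B_\alpha$ is independent from the join over $D$ by hypothesis. Now Lemma~\ref{L:Weight} gives $P\ind_DB_\alpha$ for all but countably many $\alpha$. For each such $\alpha$ we have $P\perp_DB_\alpha$, by the choice of $J_\alpha$.
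\end{proof}

\section{Fans, absorption, and tight factors}\label{S:Fans}

Throughout this section we fix a system $X$.

\begin{definition}\label{D:Fan}
A \emph{fan of size $\kappa$} in $X$ consists of a separable factor $C$ of $X$, a separable extension $P$ of $C$, and a family $(A_i)_{i<\kappa}$ of separable factors of $X$ containing $C$, such that
\begin{enumerate}
\item the family $(A_i)_{i<\kappa}$ is independent over $C$;
\item $A_i\not\perp_CP$ for every $i<\kappa$.
\end{enumerate}
The system $P$ need not be ergodic, and it need not be a factor of $X$.
\end{definition}

\begin{definition}\label{D:Constructible}
The system $X$ is \emph{constructible} if there is a continuous chain $(Y_\alpha)_{\alpha\le\lambda}$ of factors, with $Y_0=\{0,1\}$ and $Y_\lambda=X$, such that for each $\alpha<\lambda$ there are separable factors $Z_\alpha$ and $C_\alpha\subseteq Y_\alpha\cap Z_\alpha$ satisfying
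\[
Y_{\alpha+1}=Y_\alpha\vee Z_\alpha\quad\text{and}\quad Z_\alpha\perp_{C_\alpha}Y_\alpha.
\]
\end{definition}

Our aim is to show that a system with no fan of size $\aleph_2$ is constructible. We need two auxiliary notions.

\begin{definition}
Let $Y$ be a factor of $X$.
\begin{enumerate}
\item Let $C$ be a separable factor of $X$ and let $P$ be a separable extension of $C$. We say that $Y$ \emph{absorbs} $(C,P)$ if $C\subseteq Y$ and $P\otimes_CY\perp_YX$.
\item We say that $Y$ is \emph{tight} if, for every separable factor $Z$ of $X$, there is a separable factor $C$ of $Y$ such that $Z\vee C\perp_CY$.
\end{enumerate}
\end{definition}

By Lemma~\ref{L:Disj}(2), if $Y$ absorbs $(C,P)$, then so does every larger factor of $X$. By~\eqref{E:Base}, the factor $C$ in the definition of tightness may be replaced by any larger separable factor of $Y$.

\begin{lemma}\label{L:Absorb}
Suppose that $X$ has no fan of size $\aleph_2$. Let $C$ be a separable factor of $X$ and let $P$ be a separable extension of $C$. Then $(C,P)$ is absorbed by a factor of Maharam type at most $\aleph_1$.
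\end{lemma}

\begin{proof}
Suppose not. We define a continuous chain $(Y_\alpha)_{\alpha<\omega_2}$ of factors of Maharam type at most $\aleph_1$, starting with $Y_0=C$. Given $Y_\alpha$, we have $P\otimes_CY_\alpha\not\perp_{Y_\alpha}X$. By Lemma~\ref{L:Disj}(1), there is a separable factor $A_\alpha$ of $X$ such that
\begin{equation}\label{E:NotAbs}
P\otimes_CY_\alpha\not\perp_{Y_\alpha}A_\alpha\vee Y_\alpha.
\end{equation}
Put $Y_{\alpha+1}=Y_\alpha\vee A_\alpha$.

Choose a separable factor $C_\alpha$ with $C\subseteq C_\alpha\subseteq Y_\alpha$ and $A_\alpha\ind_{C_\alpha}Y_\alpha$. The two systems in \eqref{E:NotAbs} are then the relative products with $Y_\alpha$, over $C_\alpha$, of the separable systems $P\otimes_CC_\alpha$ and $A_\alpha\vee C_\alpha$. By Lemma~\ref{L:Disj}(4), there is a separable $D_\alpha$, with $C_\alpha\subseteq D_\alpha\subseteq Y_\alpha$, such that
\[
A_\alpha\ind_DY_\alpha\quad\text{and}\quad P\otimes_CD\not\perp_DA_\alpha\vee D
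\qquad\text{whenever }D_\alpha\subseteq D\subseteq Y_\alpha.
\]
Let $D$ and $S$ be given by Lemma~\ref{L:Fodor}. If $\beta<\alpha$ both lie in $S$, then $A_\beta\vee D\subseteq Y_\alpha$. So the family $(A_\alpha\vee D)_{\alpha\in S}$ is independent over $D$. Together with $D$ and $P\otimes_CD$, it forms a fan of size $\aleph_2$, a contradiction.
\end{proof}

\begin{lemma}\label{L:TightEasy}
The following statements hold.
\begin{enumerate}
\item If $Y$ is tight and $Z$ is separable, then $Y\vee Z$ is tight.
\item The join of an increasing sequence $(Y_n)_{n<\omega}$ of tight factors is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z'$ be a separable factor of $X$. Choose a separable $C\subseteq Y$ such that $Y\perp_CZ'\vee Z\vee C$, and put $D=Z\vee C$. Then $Y\otimes_CD\cong Y\vee Z$, so Lemma~\ref{L:Disj}(2) gives $Y\vee Z\perp_DZ'\vee D$.

(2) Put $Y=\bigvee_nY_n$, and let $Z$ be a separable factor of $X$. Choose an increasing sequence of separable factors $C_n\subseteq Y_n$ with $Z\vee C_n\perp_{C_n}Y_n$, and put $C=\bigvee_nC_n$. In any joining of $Z\vee C$ and $Y$ over $C$, the copies of $Z\vee C_n$ and $Y_n$ agree on $C_n$. So $\E(z\mid Y_n)=\E(z\mid C_n)$ for every $z$ in the copy of $Z$. By martingale convergence, $\E(z\mid Y)=\E(z\mid C)$. Hence $Z\vee C\perp_CY$.
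\end{proof}

At limits of uncountable cofinality, tightness can be lost. The next lemma shows that absorption prevents this.

\begin{lemma}\label{L:TightLimit}
Let $\delta$ be a limit ordinal of uncountable cofinality, and let $(Y_\alpha)_{\alpha\le\delta}$ be a continuous chain of factors of $X$. Suppose that, for each $\alpha<\delta$, the factor $Y_\alpha$ is tight and there are separable factors $Z_\alpha$ and $C_\alpha\subseteq Y_\alpha\cap Z_\alpha$ such that
\[
Y_{\alpha+1}=Y_\alpha\vee Z_\alpha,\qquad Z_\alpha\ind_{C_\alpha}Y_\alpha,\qquad Y_\delta\text{ absorbs }(C_\alpha,Z_\alpha).
\]
Then $Y_\delta$ is tight.
\end{lemma}

\begin{proof}
Let $Z$ be a separable factor of $X$. By Lemma~\ref{L:Ind}(2) and the assumption on~$\delta$, there is $\beta<\delta$ such that $Z\ind_{Y_\beta}Y_\delta$.

We first show that
\begin{equation}\label{E:Step}
Z\vee Y_\alpha\perp_{Y_\alpha}Y_{\alpha+1}\qquad\text{for }\beta\le\alpha<\delta.
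\end{equation}
Since $Z\ind_{Y_\alpha}Y_\delta$ and $Y_{\alpha+1}\cong Z_\alpha\otimes_{C_\alpha}Y_\alpha$, we have isomorphisms of extensions of $Y_\delta$:
\[
(Z\vee Y_\alpha)\otimes_{Y_\alpha}Y_\delta\cong Z\vee Y_\delta,\qquad
Y_{\alpha+1}\otimes_{Y_\alpha}Y_\delta\cong Z_\alpha\otimes_{C_\alpha}Y_\delta.
\]
By absorption, the second system is disjoint over $Y_\delta$ from $X$. By Lemma~\ref{L:Disj}(2), it is then disjoint over $Y_\delta$ from the first. Now Lemma~\ref{L:Disj}(3) gives \eqref{E:Step}.

As $Y_\beta$ is tight, there is a separable $C\subseteq Y_\beta$ with $Z\vee C\perp_CY_\beta$. We prove by induction that $Z\vee C\perp_CY_\alpha$ for $\beta\le\alpha\le\delta$. Limit stages follow from Lemma~\ref{L:Disj}(1). If the statement holds for some $\alpha<\delta$, then $(Z\vee C)\otimes_CY_\alpha\cong Z\vee Y_\alpha$. So it holds for $\alpha+1$ by \eqref{E:Step} and Lemma~\ref{L:Disj}(2). The case $\alpha=\delta$ is the desired conclusion.
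\end{proof}

\begin{proposition}\label{P:Constructible}
If $X$ has no fan of size $\aleph_2$, then $X$ is constructible.
\end{proposition}

\begin{proof}
Enumerate $X$ as $(x_\xi)_{\xi<\theta}$, and put $\lambda=\omega_1\cdot\theta$ (ordinal product). Fix a map $\rho\mapsto(\rho_0,\rho_1)$ from $\omega_1\setminus\{0\}$ onto $\omega_1\times\omega_1$ such that $\rho_0<\rho$ for all $\rho$. We define a continuous chain $(Y_\alpha)_{\alpha\le\lambda}$, starting with $Y_0=\{0,1\}$, together with separable factors $C_\alpha$, $Z_\alpha$ and elements $\varphi_{\alpha,\eta}\in X$, for $\alpha<\lambda$ and $\eta<\omega_1$.

Let $\alpha=\omega_1\cdot\xi+\rho$, with $\rho<\omega_1$, and suppose that $Y_\alpha$ is defined. Put
\[
z=\begin{cases}
x_\xi&\text{if }\rho=0,\\
\varphi_{\omega_1\cdot\xi+\rho_0,\,\rho_1}&\text{otherwise.}
\end{cases}
\]
Let $Z$ be the factor generated by $z$. Choose a separable $C_\alpha\subseteq Y_\alpha$ with $Z\ind_{C_\alpha}Y_\alpha$. Put $Z_\alpha=Z\vee C_\alpha$ and $Y_{\alpha+1}=Y_\alpha\vee Z_\alpha$. By Lemma~\ref{L:Absorb}, we can choose $(\varphi_{\alpha,\eta})_{\eta<\omega_1}$ generating a factor that absorbs $(C_\alpha,Z_\alpha)$.

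By construction, $Y_{\omega_1\cdot(\xi+1)}$ contains $x_\xi$ and all the elements $\varphi_{\omega_1\cdot\xi+\rho,\,\eta}$ with $\rho,\eta<\omega_1$. So $Y_\lambda=X$. Moreover, if $\delta\le\lambda$ is a multiple of $\omega_1$, then $Y_\delta$ absorbs $(C_\alpha,Z_\alpha)$ for every $\alpha<\delta$.

It follows by induction that every $Y_\alpha$ is tight. This is trivial for $Y_0$. Lemma~\ref{L:TightEasy} handles successor ordinals and limits of countable cofinality. A limit ordinal of uncountable cofinality is a multiple of $\omega_1$, so Lemma~\ref{L:TightLimit} applies to it.

Finally, choose for each $\alpha<\lambda$ a separable $C'_\alpha\subseteq Y_\alpha$ with $Z_\alpha\vee C'_\alpha\perp_{C'_\alpha}Y_\alpha$. The factors $Y_\alpha$, $Z_\alpha\vee C'_\alpha$, and $C'_\alpha$ satisfy Definition~\ref{D:Constructible}.
\end{proof}

\section{Models}\label{S:Models}

We shall use two standard facts about a uniquely ergodic homeomorphism of a compact Hausdorff space. Every continuous equivariant image of it is uniquely ergodic, because an invariant measure on the image can be lifted by the Hahn--Banach Theorem and then averaged. The support of its invariant measure is minimal, because every nonempty closed invariant set carries an invariant measure.

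\begin{definition}
An invariant subalgebra $\fB$ of a system is \emph{uniform} if the restriction of $\mu$ is the only invariant, finitely additive probability measure on $\fB$.
\end{definition}

Equivalently, the Stone space of $\fB$ is uniquely ergodic. As $\mu$ is strictly positive, that space is then minimal. So a dense uniform subalgebra of $X$ yields a zero-dimensional, strictly ergodic model of $X$. Invariant subalgebras of uniform algebras are uniform, and so are directed unions of uniform algebras.

\begin{theorem}[Jewett--Krieger, Weiss]\label{T:JKW}
Let $Z$ be a separable ergodic system.
\begin{enumerate}
\item The system $Z$ has a countable dense uniform subalgebra.
\item Every countably infinite uniform subalgebra of $Z$ is contained in a countable dense uniform subalgebra of $Z$.
\end{enumerate}
\end{theorem}

Statement (1) is trivial if $Z$ is finite. Otherwise it says that $Z$ has a strictly ergodic model on a Cantor set \cite{Jewett,Krieger,HR}. Statement (2) is the Stone dual of Weiss' theorem \cite{Weiss}, in the form proved in \cite[Section~1]{BCL}: \emph{if an ergodic system on a standard Borel space has a factor map onto a strictly ergodic Cantor system, then it has a strictly ergodic Cantor model on which that factor map is continuous.} That theorem applies because the Stone space of a countably infinite uniform algebra is infinite, minimal, metrizable, and zero-dimensional, hence a Cantor set.

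\begin{proposition}\label{P:Model}
Every constructible ergodic system has a dense uniform subalgebra.
\end{proposition}

\begin{proof}
Let $X$ be such a system, and let $Y_\alpha$, $Z_\alpha$, $C_\alpha$, and $\lambda$ be as in Definition~\ref{D:Constructible}. We may assume that $X$ is infinite. Let $\gamma$ be least such that $Y_\gamma$ is infinite. The union of a chain of finite sets is countable, so $Y_\gamma$ is separable. We construct an increasing chain of uniform subalgebras $\fB_\alpha$, dense in $Y_\alpha$, for $\gamma\le\alpha\le\lambda$. Theorem~\ref{T:JKW}(1) gives $\fB_\gamma$. At limit stages we take unions.

Suppose that $\fB_\alpha$ is defined, with $\alpha<\lambda$. Choose a countably infinite invariant subalgebra $\fC$ of $\fB_\alpha$ whose closure $C$ contains $C_\alpha$, and put $Z=Z_\alpha\vee C$. Then $Z\perp_CY_\alpha$ by \eqref{E:Base}. By Theorem~\ref{T:JKW}(2), there is a dense uniform subalgebra $\fD$ of $Z$ containing $\fC$. Let $\fB_{\alpha+1}$ be the algebra generated by $\fB_\alpha\cup\fD$. It is invariant and dense in $Y_{\alpha+1}$.

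Let $\nu$ be an invariant, finitely additive probability measure on $\fB_{\alpha+1}$. It agrees with $\mu$ on $\fB_\alpha$ and on $\fD$. So the completion of $(\fB_{\alpha+1},\nu)$ is generated by copies of $Y_\alpha$ and $Z$. These copies agree on $\fC$, hence on $C$. Thus the completion is a joining of $Y_\alpha$ and $Z$ over $C$, as is $Y_{\alpha+1}$. By disjointness,
\[
\nu(b\wedge d)=\int\E(b\mid C)\,\E(d\mid C)\,d\mu=\mu(b\wedge d)
\qquad\text{for all $b\in\fB_\alpha$ and $d\in\fD$}.
\]
Every element of $\fB_{\alpha+1}$ is a finite disjoint join of such meets, so $\nu=\mu$. Hence $\fB_{\alpha+1}$ is uniform.
\end{proof}

We turn to the converse. Let $(K,S,\nu)$ be a uniquely ergodic model of $X$, and identify $X$ with the measure algebra of $\nu$. Call a factor of $X$ \emph{topological} if it is generated by a set of continuous real functions on $K$ that is closed under composition with $S$ and $S^{-1}$. The system $X$ is topological, and so is every join of topological factors. Each element of a topological factor is measurable with respect to countably many of the generating functions. So every separable factor of a topological factor $Y$ is contained in a separable topological factor of $Y$.

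\begin{lemma}\label{L:Topological}
Let $A$ and $B$ be topological factors of $X$, and let $C$ be a factor contained in both. If $A\ind_CB$, then $A\perp_CB$.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be invariant sets of continuous functions generating $A$ and $B$. Let $K_A\subseteq\RR^F$ and $K_B\subseteq\RR^G$ be the images of $K$ under evaluation, and let $L$ be the joint image of $K$ in $K_A\times K_B$. These spaces are continuous equivariant images of $K$, so $L$ is uniquely ergodic. We view continuous functions on $K_A$ and $K_B$ as elements of $L^\infty(A)$ and $L^\infty(B)$. They are dense in $L^2(A)$ and $L^2(B)$, respectively.

Let $J$ be a joining of $A$ and $B$ over $C$. The homomorphisms from $C(K_A)$ and $C(K_B)$ to $L^\infty(J)$ extend to a homomorphism on $C(K_A\times K_B)$. So there is an invariant Radon probability measure $\sigma$ on $K_A\times K_B$ with
\[
\int f\otimes g\,d\sigma=\int_Jfg\qquad\text{for all $f\in C(K_A)$ and $g\in C(K_B)$}.
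\]

We claim that $\sigma$ is carried by $L$. Let $(u,v)\notin L$. Choose nonnegative $f\in C(K_A)$ and $g\in C(K_B)$ such that $f(u)>0$, $g(v)>0$, and $f\otimes g$ vanishes on $L$. In $X$ we have
\[
0=\int fg\,d\mu=\int\E(f\mid C)\,\E(g\mid C)\,d\mu.
\]
Let $c\in C$ be the element on which $\E(f\mid C)>0$. Then $f$ vanishes outside $c$, and $g$ vanishes on $c$. The first statement concerns only $A$, the second concerns only $B$, and the two copies of $c$ coincide in $J$. So $fg=0$ in $J$, and $(u,v)$ is not in the support of $\sigma$. This proves the claim.

By unique ergodicity of $L$, the measure $\sigma$ is the image of $\nu$. Thus $\int_Jfg=\int_Xfg$ for all continuous $f$ and $g$. By density, the same holds for all $f\in L^2(A)$ and $g\in L^2(B)$. Hence $A\ind_CB$ holds in $J$.
\end{proof}

\begin{proposition}\label{P:NoFan}
A system with a uniquely ergodic model has no fan of size $\aleph_2$.
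\end{proposition}

\begin{proof}
We keep the notation above. Suppose that $C$, $P$, and $(A_i)_{i<\omega_2}$ form a fan in~$X$. We define a continuous chain $(Y_\alpha)_{\alpha<\omega_2}$ of topological factors of Maharam type at most $\aleph_1$. Let $Y_0$ be a separable topological factor containing $C$. Given $Y_\alpha$, use Lemma~\ref{L:Weight} to choose $i(\alpha)$ with
\begin{equation}\label{E:Fresh}
A_{i(\alpha)}\ind_CY_\alpha.
\end{equation}
Let $Z_\alpha$ be a separable topological factor containing $A_{i(\alpha)}$, and put $Y_{\alpha+1}=Y_\alpha\vee Z_\alpha$.

By Lemma~\ref{L:Ind}(2), there is a separable topological factor $D_\alpha$ with $C\subseteq D_\alpha\subseteq Y_\alpha$ and $Z_\alpha\ind_{D_\alpha}Y_\alpha$. Lemma~\ref{L:Topological} gives $Z_\alpha\vee D_\alpha\perp_{D_\alpha}Y_\alpha$.

By Lemma~\ref{L:Fodor}, there are a separable factor $D$ and a set $I\subseteq\omega_2$ of order type $\omega_1$ such that $D_\alpha\subseteq D\subseteq Y_\alpha$ for all $\alpha\in I$. Put $B_\alpha=A_{i(\alpha)}\vee D$ for $\alpha\in I$. By \eqref{E:Base} and Lemma~\ref{L:Disj}(2), we have $B_\alpha\perp_DY_\alpha$. Moreover $B_\beta\subseteq Y_\alpha$ whenever $\beta<\alpha$ both lie in $I$. So the family $(B_\alpha)_{\alpha\in I}$ is independent over $D$, and each $B_\alpha$ is disjoint over $D$ from the join of the earlier members, which is their relative product.

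By Lemma~\ref{L:Count}, there is $\alpha\in I$ such that $P\otimes_CD\perp_DB_\alpha$. But $B_\alpha\cong A_{i(\alpha)}\otimes_CD$ by \eqref{E:Fresh}. Hence $P\perp_CA_{i(\alpha)}$ by Lemma~\ref{L:Disj}(3), contrary to the definition of a fan.
\end{proof}

\section{Systems with a strictly ergodic model}\label{S:Main}

\begin{theorem}\label{T:Main}
For an ergodic system $X$, the following statements are equivalent:
\begin{enumerate}
\item $X$ has a zero-dimensional, strictly ergodic model.
\item $X$ has a uniquely ergodic model.
\item $X$ has no fan of size $\aleph_2$.
\item $X$ is constructible.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial. The implications (2)$\Rightarrow$(3), (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) are given by Propositions~\ref{P:NoFan}, \ref{P:Constructible}, and~\ref{P:Model}, respectively.
\end{proof}

\begin{corollary}\label{C:Aleph1}
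Every ergodic system of Maharam type at most $\aleph_1$ has a strictly ergodic model.
\end{corollary}

\begin{proof}
Suppose that such a system $X$ has a fan $C$, $P$, $(A_i)_{i<\omega_2}$. By Lemma~\ref{L:Weight}, we have $A_i\ind_CX$ for some $i$. Then $A_i=C$, so $A_i\perp_CP$, a contradiction.
\end{proof}

\begin{corollary}\label{C:Factors}
For an ergodic system $X$, the following statements are equivalent:
\begin{enumerate}
\item $X$ has a strictly ergodic model.
\item Every factor of $X$ has a strictly ergodic model.
\item Every factor of $X$ of Maharam type at most $\aleph_2$ has a strictly ergodic model.
\end{enumerate}
\end{corollary}

\begin{proof}
A fan in a factor of $X$ is a fan in $X$. Conversely, a fan of size $\aleph_2$ in $X$ lies in a factor of Maharam type at most $\aleph_2$. The conclusion follows from Theorem~\ref{T:Main}.
\end{proof}

The next lemma will allow us to build a constructible system that contains all the ergodic constructible systems.

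\begin{lemma}\label{L:Isolated}
Let $Y$ be an ergodic system, let $C$ be a separable factor of $Y$, and let $P$ be a separable ergodic extension of $C$. Then there are an ergodic joining of $P$ and $Y$ over $C$, and a separable factor $D$ with $C\subseteq D\subseteq Y$, such that $P\vee D\perp_DY$, where $P\vee D$ is formed in that joining.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be ergodic extensions of a system $D$. View their joinings over $D$ as finitely additive measures on the free product of $A$ and $B$. They form a nonempty convex set, which is compact for pointwise convergence. Its extreme points are ergodic. Indeed, if a joining has a nontrivial element $e$ fixed by $T$, then conditioning on $e$ and on its complement gives two distinct measures. Both have the correct marginals, because $A$ and $B$ are ergodic, so both are joinings over $D$. By the Krein--Milman Theorem we get the following alternative. If $A\perp_DB$, then $A\otimes_DB$ is ergodic. Otherwise, some ergodic joining over $D$ does not satisfy $A\ind_DB$.

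We now define increasing chains of separable factors $D_\eta\subseteq Y$ and of ergodic joinings $P_\eta$ of $P$ and $D_\eta$ over $C$, for $\eta<\omega_1$. Put $D_0=C$ and $P_0=P$. At limit stages take completions of unions. If $P_\eta\perp_{D_\eta}Y$, then we stop, as $P_\eta\otimes_{D_\eta}Y$ and $D_\eta$ are as required. Otherwise, take an ergodic joining of $P_\eta$ and $Y$ over $D_\eta$ in which $P\ind_{D_\eta}Y$ fails. Choose a separable factor $D_{\eta+1}$, with $D_\eta\subseteq D_{\eta+1}\subseteq Y$, such that $P\ind_{D_\eta}D_{\eta+1}$ fails. Put $P_{\eta+1}=P\vee D_{\eta+1}$.

Suppose that the construction never stops. In the completion of $\bigcup_\eta P_\eta$, Lemma~\ref{L:Ind}(2) gives $\eta<\omega_1$ such that $P\ind_{D_\eta}\bigvee_{\zeta<\omega_1}D_\zeta$. This contradicts the choice of $D_{\eta+1}$.
\end{proof}

\begin{theorem}\label{T:Universal}
There is an ergodic system $U$, of Maharam type $\fc$, such that a system has a strictly ergodic model if and only if it is isomorphic to a factor of $U$.
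\end{theorem}

\begin{proof}
A system of Maharam type at most $\fc$ has at most $\fc$ separable factors. Each of these has, up to isomorphism, at most $\fc$ separable extensions. Starting with $\{0,1\}$, we build a continuous chain of ergodic systems in $\omega_1$ rounds, each of length $\fc$. At the start of a round, list the pairs $(C,P)$ in which $C$ is a separable factor of the current system and $P$ is a separable ergodic extension of $C$. During the round, apply Lemma~\ref{L:Isolated} to each of these pairs in turn.

The resulting system $U$ is ergodic and constructible, and $\tau(U)\le\fc$. Every separable factor of $U$ is present at the start of some round. So $U$ has the following property:
\begin{itemize}
\item[$(*)$] If $P$ is a separable ergodic extension of $C$, then every embedding of $C$ into $U$ extends to an embedding of $P$ into $U$.
\end{itemize}
In particular all irrational rotations embed into $U$. So $U$ has $\fc$ eigenvalues, and $\tau(U)=\fc$. By Theorem~\ref{T:Main} and Corollary~\ref{C:Factors}, every factor of $U$ has a strictly ergodic model.

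Conversely, let $X$ have a strictly ergodic model. Then $X$ is ergodic and constructible. With the notation of Definition~\ref{D:Constructible}, we define an increasing chain of embeddings $h_\alpha\colon Y_\alpha\to U$. There is nothing to choose at $0$ or at limit stages. Given $h_\alpha$, use $(*)$ to extend its restriction to $C_\alpha$ to an embedding $k\colon Z_\alpha\to U$. The images of $h_\alpha$ and $k$ generate a joining of $Y_\alpha$ and $Z_\alpha$ over $C_\alpha$. By disjointness, this joining is $Y_\alpha\otimes_{C_\alpha}Z_\alpha\cong Y_{\alpha+1}$. So $h_\alpha$ and $k$ have a common extension $h_{\alpha+1}$. The last map of the chain embeds $X$ into $U$.
\end{proof}

\section{A Bernoulli shift with no uniquely ergodic model}\label{S:Bernoulli}

For a system $A$ and a cardinal $\kappa$, denote by $A^{\otimes\kappa}$ the independent product of $\kappa$ copies of $A$. It is ergodic if $A$ is weakly mixing, because it is the directed join of finite powers of $A$. If $A$ is separable and different from $\{0,1\}$, and $\kappa$ is infinite, then $\tau(A^{\otimes\kappa})=\kappa$.

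\begin{theorem}\label{T:Powers}
Let $A\ne\{0,1\}$ be a separable weakly mixing system, and let $\kappa$ be an infinite cardinal. Then $A^{\otimes\kappa}$ has a uniquely ergodic model if and only if $\kappa\le\aleph_1$. In particular, the Bernoulli shift on $(\{0,1\}^{\omega_2})^{\ZZ}$, with the usual product measure, has no uniquely ergodic model.
\end{theorem}

\begin{proof}
If $\kappa\le\aleph_1$, apply Corollary~\ref{C:Aleph1}. Suppose that $\kappa\ge\aleph_2$, and put $C=\{0,1\}$ and $P=A$. The diagonal joining shows that $A\not\perp_CA$. So any $\aleph_2$ of the coordinate factors form a fan, and Proposition~\ref{P:NoFan} applies. For the last statement, let $A$ be the Bernoulli shift on two equally likely symbols.
\end{proof}

The obstruction does not come from entropy: if $A$ is mixing and has entropy zero, then $A^{\otimes\aleph_2}$ is a mixing counterexample in which every finite partition has entropy zero.

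\begin{corollary}\label{C:CH}
The following statements are equivalent:
\begin{enumerate}
\item Every ergodic system of Maharam type at most $\fc$ has a strictly ergodic model.
\item $\fc=\aleph_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\fc=\aleph_1$, apply Corollary~\ref{C:Aleph1}. If $\fc\ge\aleph_2$, the Bernoulli shift of Theorem~\ref{T:Powers} is a counterexample to (1).
\end{proof}

\section{Conclusion}

Propositions~\ref{P:Constructible} and~\ref{P:NoFan} use no property of the acting group $\ZZ$ beyond countability and amenability. To extend Theorem~\ref{T:Main} to other countable amenable groups, one needs a suitable version of Theorem~\ref{T:JKW}(2). For free actions, such a version is attributed in \cite{Weiss25} to an unpublished preprint of Rosenthal.

The bound $\tau(X)\le\fc$ uses only minimality, while the obstruction at $\aleph_2$ uses unique ergodicity. We do not know whether every ergodic system of Maharam type at most $\fc$ has a minimal model.

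\end{document}
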